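\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cl}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Cycles of given length in oriented graphs of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell$ be large and let $k\ge3$ be the least integer not dividing $\ell$. We show that, for every $n$, an oriented graph on $n$ vertices with minimum outdegree at least $\max\{(n+k-1)/k,\ell/2\}$ has a directed cycle of length $\ell$. The bound is exact for all $n\ge\ell$ when $k\ge7$, and is within one of the truth otherwise. For $k\ge4$, earlier results near $n/k$ used the regularity lemma and needed $n$ to be huge in terms of $\ell$. We also find the exact semidegree threshold for $k\ge7$ and $n\ge2\ell-2$, which corrects the published value when $k\ge16$ is not prime, and the asymptotic semidegree threshold for $n\le2\ell$.
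\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a digraph with no loops, parallel edges or cycles of length two. We write $\delta^+(G)$ for its minimum outdegree and $\delta^0(G)$ for its \emph{minimum semidegree}, the least of all its in- and outdegrees. Paths and cycles are always directed, and an \emph{$\ell$-cycle} has exactly $\ell$ edges. Throughout, $k=k(\ell)$ is the least integer $k\ge3$ with $k\nmid\ell$. It is a prime power, and $k=O(\log\ell)$. For $n\ge\ell$ let $f^+(n,\ell)$ be the least integer $d$ such that $\delta^+(G)\ge d$ forces an $\ell$-cycle in an oriented graph $G$ on $n$ vertices. Define $f^0(n,\ell)$ in the same way using $\delta^0$.

The Caccetta--H\"aggkvist conjecture predicts the outdegree which forces a cycle of length at most $\ell$. For length exactly $\ell$, a blow-up of a $k$-cycle gives $f^+(n,\ell)\ge f^0(n,\ell)\ge\lfloor n/k\rfloor+1$, and the following was proposed in~\cite{KKO}.

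\begin{conj}[Kelly, K\"uhn, Osthus]
If $\ell\ge4$ and $n$ is large in terms of $\ell$, then $f^0(n,\ell)=\lfloor n/k\rfloor+1$.
\end{conj}

The same paper settles the case $k=3$ and gives asymptotic results for $k=4,5$. The other values of $k$ were treated in~\cite{KOP}.

\begin{thm}[K\"uhn, Osthus, Piguet]\label{thm:KOP}
If $k\ge7$, $\ell\ge10^7k^6$, $\eta>0$ and $n\ge n_1(\eta,\ell)$, then semidegree $(1+\eta)n/k$ forces an $\ell$-cycle in an oriented graph on $n$ vertices.
\end{thm}

K\"uhn, Osthus and Piguet asked for an exact bound, for an outdegree version, and for a proof without the regularity lemma, which makes $n_1$ enormous. The first two questions have been studied for fixed $\ell$ and large $n$. Grzesik and Volec~\cite{GV} obtained the asymptotic semidegree threshold for all $\ell\ge4$, and stated the exact bound $\frac nk+\frac{k-1}{2k}$ for $\ell\not\equiv3\pmod{12}$. Czygrinow, Molla, Nagle and Oursler~\cite{CMNO} settled the outdegree problem for $k=3$. Recently Grzesik, Jaworska and Kuc~\cite{GJK} did so for $k\ge4$ and $\ell>20k^2$; for $k\ge7$ their bound is $(n+k-1)/k$. Both~\cite{GV} and~\cite{GJK} use the regularity lemma.

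We remove the assumption that $n$ is large compared with $\ell$.

\begin{thm}\label{thm:out}
There is an absolute constant $\ell_0$ such that for all $n\ge\ell\ge\ell_0$, every oriented graph $G$ on $n$ vertices with
\[
\delta^+(G)\ge\max\Big\{\frac{n+k-1}k,\ \frac\ell2\Big\}
\]
contains an $\ell$-cycle. If $k\ge7$, this bound, rounded up, equals $f^+(n,\ell)$. For the other values of $k$ it exceeds $f^+(n,\ell)$ by at most one.
\end{thm}

For the semidegree the additive constant depends on the factorisations of $k$. Put
\[
s(k):=\max\Big\{\lfloor k/2\rfloor-1,\ \max_{hq=k}\,(k-h-q)\Big\},
\]
where $h$ and $q$ range over the positive integers.

\begin{thm}\label{thm:semi}
If $\ell\ge\ell_0$, $k\ge7$ and $n\ge2\ell-2$, then
\[
f^0(n,\ell)=\max\Big\{\Big\lceil\frac{n+s(k)+1}k\Big\rceil,\ \frac\ell2\Big\}.
\]
\end{thm}

In particular, for fixed $0<\eta\le1/2$ and large $\ell$, the least possible $n_1$ in Theorem~\ref{thm:KOP} is exactly $\lfloor k(\ell-2)/(2+2\eta)\rfloor+1$.

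The first term in Theorem~\ref{thm:semi} agrees with~\cite[Theorem~1.4]{GV} when $k$ is prime or $k\le9$. When $k\ge16$ is not prime, the additive constant stated there is too small. For example, if $\ell=360360$ then $k=16$, and Proposition~\ref{prop:lower} gives arbitrarily large oriented graphs with semidegree $(n+8)/16$ and no $\ell$-cycle.

The remaining range of $n$ can be dealt with asymptotically.

\begin{thm}\label{thm:long}
If $\ell\le n\le2\ell$, then $f^0(n,\ell)=\max\{n/k,\,n/4,\,3\ell/8\}+o(n)$.
\end{thm}

Several ingredients come from earlier work. Lengths are adjusted by B\'ezout's identity in~\cite{KOP}, and Kneser's theorem is applied to the exceptional vertices of a near blow-up in~\cite{GV,GJK}. Our random connecting pairs follow the absorbing method as used by Lo and Patel~\cite{LP}. The term $\ell/2$ is a counterpart for cycles of Thomass\'e's conjecture that outdegree $d$ forces a path of length $2d$. See~\cite{RXY,Tho} for recent asymptotic and exact solutions of that conjecture, which we do not use.

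Three questions remain open. The first is whether $\ell_0$ can be taken to be small. The second is to close the gap of one in Theorem~\ref{thm:out} for $k\le5$; for huge $n$ this is done in~\cite{CMNO,GJK}. The third is to make Theorem~\ref{thm:long} exact.

\section{Proof of Theorem~\ref{thm:out}}

Here we prove the upper bound. All the constructions are at the end of the paper. In this section we assume that
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{\sl $\ell$ is large, $G$ is an oriented graph on $n\ge\ell$ vertices with no $\ell$-cycle, and $d$ is an integer with $\delta^+(G)\ge d>n/k$.}
\end{equation}
Set
\[
\alpha=(\log\ell)^{-10},\ \ \theta=\alpha^{10},\ \ \tau=\theta^{10},\ \ \nu=\tau^{10},\ \ \eps=\nu^{10},\ \ \beta=\eps^{10},\ \ \gamma=\beta^{10},\ \ L=\lceil\gamma^{-2}\rceil.
\]
Asymptotic notation refers to $\ell\to\infty$ and is uniform in $n$. Thus $\alpha k^5=o(1)$ and $L=\ell^{o(1)}$. We write $e(A,B)$ for the number of edges from $A$ to $B$. `Disjoint' means vertex-disjoint.

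A \emph{core} is a pair of sets $\emptyset\ne U\subseteq R\subseteq V(G)$ such that
\begin{itemize}
\item[(C1)] $\delta^+(G[U])\ge d-3\sqrt\gamma n$;
\item[(C2)] every vertex of $U$ has at least $\gamma n$ inneighbours in $R$;
\item[(C3)] for all distinct $u\in U$ and $v\in R$, and every set $S$ of at most $\gamma n/2$ other vertices, $G-S$ has a path of length at most $L$ from $u$ to $v$.
\end{itemize}
The core is \emph{rich} if for every set $W$ with $|W|\le\gamma n$, the graph $G[U\setminus W]$ has a family of at most $n^{3/4}$ disjoint paths covering at least $\ell$ vertices. We will show that a rich core forces $kd-n\le k-2$, and that a rich core exists if $\ell\le2d$.

\begin{lem}\label{lem:core}
Every nonempty set $C$ with $\delta^+(G[C])\ge d-\gamma n$ contains a core.
\end{lem}

\begin{proof}
Among the sets $R\subseteq C$ with $|R|\ge d/2$, choose one which minimises $e(R,C\setminus R)+\gamma n|R|$. Comparison with $C$ gives $e(R,C\setminus R)\le\gamma n^2$. Comparison with subsets of $R$ gives
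\begin{equation}\label{eq:expand}
e(B,R\setminus B)\ge\gamma n|R\setminus B|\qquad\text{for all }B\subseteq R\text{ with }|B|\ge d/2.
\end{equation}
Let $U$ consist of the vertices of $R$ with at most $\sqrt\gamma n$ outneighbours in $C\setminus R$. Then $|R\setminus U|\le\sqrt\gamma n$, which gives (C1). By~\eqref{eq:expand} with $B=R\setminus\{v\}$, every $v\in R$ has at least $\gamma n$ inneighbours in $R$.

For (C3), let $B_j$ be the set reachable from $u$ in at most $j$ steps in $G[R\setminus S]$, and let $A_j=R\setminus(B_j\cup S)$. For $j\ge1$ we have $|B_j|\ge d/2$, so~\eqref{eq:expand} yields $e(B_j,A_j)\ge(\gamma n-|S|)|A_j|$. Hence $|A_{j+1}|\le(1-\gamma/2)|A_j|$, and $|A_{L-1}|<\gamma n/2$. So $v$ has an inneighbour in $B_{L-1}$.
\end{proof}

Let $\mu(H)$ be the largest number of vertices covered by disjoint cycles in $H$.

\begin{lem}\label{lem:paths}
Suppose that a core $(U,R)$ is not rich. Then from $G[U]$ one can delete at most $\gamma n$ vertices, and then at most $\beta n$ inedges and $\beta n$ outedges at each vertex, to obtain a graph $H$ with $\mu(H)<\ell+\beta n$.
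\end{lem}

\begin{proof}
Let $W$ witness that the core is not rich, and put $r=\lfloor\beta n\rfloor$. If the lemma fails, we can greedily find $r$ edge-disjoint subgraphs of $G[U\setminus W]$, each a union of disjoint cycles on at least $\ell+\beta n$ vertices. Let $J$ be their union. Each vertex $v$ of $J$ has in- and outdegree $rw(v)$, where $0<w(v)\le1$ and $\sum_vw(v)\ge\ell+\beta n$.

Put $q=\lceil n^{1/3}\rceil$. Independently make each $v$ \emph{active} with probability $w(v)$, and give it a uniformly random label in $\ZZ_q$. Keep an edge $uv$ of $J$ if both ends are active and the label increases by one along it, and give it weight $q/(rw(u)w(v))$. Let $\sigma^+(u)$ and $\sigma^-(u)$ be the total weights leaving and entering $u$. Given that $u$ is active, $\sigma^+(u)$ has mean $1$ and variance at most $\frac q{r^2w(u)^2}\sum_{v\in N_J^+(u)}\frac1{w(v)}$. By the Cauchy--Schwarz inequality,
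\[
\mathbb E\sum_{u\text{ active}}|\sigma^+(u)-1|\le\frac{\sqrt q}r\sum_u\Big(\sum_{v\in N^+_J(u)}\frac1{w(v)}\Big)^{1/2}\le\frac{\sqrt q}r\sqrt{n\cdot rn}=n^{2/3+o(1)}.
\]
The same holds for $\sigma^-$. Let $\Delta$ be the sum of both kinds of deviations, and let $a$ be the number of active vertices. By the inequalities of Markov and Chebyshev, some outcome has $\Delta+n/q\le n^{3/4}$ and $a\ge\ell$.

Lower the weights until all $\sigma^\pm(u)\le1$, removing only the excess. The remaining total weight is at least $a-\Delta$. By integrality of the bipartite matching polytope, some $a-\Delta$ or more kept edges form a digraph with all in- and outdegrees at most one. This splits the active vertices into at most $\Delta$ paths and some cycles. The cycle lengths are multiples of $q$, so there are at most $n/q$ cycles. Deleting an edge from each cycle contradicts the choice of $W$.
\end{proof}

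Given a set $U'$ and a map $c:U'\to\ZZ_p$, an \emph{ear} is a path in $G$ from some $u\in U'$ to a different $v\in U'$. Its \emph{shift} is its length minus $c(v)-c(u)$, taken in $\ZZ_p$. Shifts add under concatenation.

\begin{lem}\label{lem:period}
Suppose that $G$ has a rich core $(U,R)$. Then there are a nonempty set $U'$ with $\delta^+(G[U'])\ge d-\beta n$, an integer $p\ge1$ and a map $c:U'\to\ZZ_p$ such that
\begin{itemize}
\item[\rm(i)] $c(v)=c(u)+1$ for every edge $uv$ of $G[U']$;
\item[\rm(ii)] no family of disjoint ears, possibly empty, with at most $L$ vertices altogether has total shift $\ell$ modulo $p$.
\end{itemize}
\end{lem}

\begin{proof}
For $1\le j<2L$, a \emph{$j$-switch} is a pair of paths from some $u\in U$ to a different $v\in U$, whose lengths are at most $2L$ and differ by $j$. Start with $S=\emptyset$. Whenever, for some $j$, there are $j$-switches in $G-S$ but at most $L^8$ vertices meet them all, add these vertices to $S$. This happens at most once for each $j$, so finally $|S|\le2L^9$. Let $D$ be the set of $j$ for which $G-S$ has a $j$-switch. Put $p=\gcd D$, with $p=0$ if $D=\emptyset$, and $U'=U\setminus S$.

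For distinct $u,v\in U'$, all paths from $u$ to $v$ in $G-S$ of length at most $2L$ have the same length $\phi(u,v)\in\ZZ/p\ZZ$. Two applications of (C3) show that $\phi(u,w)=\phi(u,v)+\phi(v,w)$ for distinct $u,v,w\in U'$. Interchanging $u$ and $v$ gives $\phi(u,v)=-\phi(v,u)$. Hence $\phi(u,v)=c(v)-c(u)$ for some map $c$. This proves (i), and $p\ne0$ since $G[U']$ has a cycle. Moreover, every ear in $G-S$ of length at most $2L$ has shift $0$.

Suppose that some family violates (ii). For each $j\in D$ greedily choose $2L^4$ $j$-switches in $G-S$, all disjoint from each other and from the ears. Select the longer path in half of the $j$-switches and the shorter path in the other half. By (C3), join the ears and the selected paths into one path $P_0$, using connections of length at most $L$ in $G-S$ which avoid all other chosen vertices. Then $P_0$ is an ear of shift $\ell$ and length at most $L^7<\ell$. Let $W_0$ consist of $S$ and the vertices of $P_0$ and of the switches.

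Next choose $N=\lceil n^{4/5}\rceil$ independent uniformly random pairs $(x_i,y_i)$ from $(U\setminus W_0)\times(R\setminus W_0)$. Say that a pair \emph{serves} $(u,v)\in U^2$ if $ux_i$ and $y_iv$ are edges. By (C1) and (C2) this has probability at least $\gamma^2$. By Chernoff's bound, with high probability every $(u,v)$ is served at least $\gamma^2N/2$ times. The expected number of coincidences among the $2N$ chosen vertices is at most $n^{3/5+o(1)}$. So, after discarding some pairs, we may assume that all chosen vertices are distinct and that every $(u,v)$ is served more than $n^{3/4}+1$ times. By (C3) there are disjoint paths $Q_i$ from $x_i$ to $y_i$ in $G-W_0$, each of length at most $L$.

Since the core is rich, there are disjoint paths $P_1,\dots,P_t$ in $G[U]$, with $t\le n^{3/4}$, which avoid $W_0$ and all the $Q_i$ and cover at least $\ell$ vertices. Join $P_0,P_1,\dots,P_t$ in this order using distinct paths $Q_i$. Take the shortest initial segment which has length at least $\ell$ and ends on one of $P_1,\dots,P_t$, and close it with a further $Q_i$. We obtain a cycle of length $\ell+z$ with $0\le z\le2L+4$. It consists of $P_0$ and ears of shift $0$, so $p$ divides $z$.

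By B\'ezout's identity, $z=\sum_{j\in D}z_jj$ with integers $z_j$. Fix $j_0\in D$. We may arrange that $0\le z_j<j_0$ for $j\ne j_0$, and then $|z_j|\le L^4$ for all $j$. Changing the selected path in $|z_j|$ suitable $j$-switches, for each $j$, gives an $\ell$-cycle. This contradicts $(*)$.
\end{proof}

The \emph{stabiliser} of a subset $A$ of an abelian group is $\{x:x+A=A\}$, and $A$ is \emph{aperiodic} if its stabiliser is trivial. We use Kneser's theorem (see~\cite{TV}) in the following form.

\begin{thm}[Kneser]\label{thm:kneser}
Let $A,B$ be nonempty subsets of a finite abelian group and let $H$ be the stabiliser of $A+B$. Then $|A+B|\ge|A|+|B|-|H|$. In particular, if a sum $\Sigma$ of nonempty sets $A_i$ is aperiodic, then so is every subsum, and $\sum_i(|A_i|-1)\le|\Sigma|-1$.
\end{thm}

\begin{lem}\label{lem:residue}
If $G$ has a rich core, then $kd-n\le k-2$.
\end{lem}

\begin{proof}
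Apply Lemma~\ref{lem:period} and put $U_i=c^{-1}(i)$ and $E=V(G)\setminus U'$. The empty family shows that $p\nmid\ell$. Each $U_i$ has at least $d-\beta n$ vertices, so $p\le k$. Thus either $p=k$, or $p=2$ and $\ell$ is odd. In the second case $k\le4$, and $|U'|\ge4(d-\beta n)$ since $G[U']$ is bipartite. In both cases $|E|\le4k\beta n$, so every vertex has at least $d/2$ outneighbours in $U'$.

\begin{cl}
If $p$ is even and $k\le4$, then some ear of length at most $3$ has odd shift.
\end{cl}

Suppose not, and let $N$ be the set of vertices of $E$ with an inneighbour in $U'$. Ears of length $2$ show that $c$ has the same parity on all neighbours in $U'$ of a vertex $v\in N$. Give $v$ the opposite parity. Ears of length $3$ show that adjacent vertices of $N$ get different parities. So $T=U'\cup N$ induces a bipartite graph. All edges leaving $T$ start in $N$, and therefore
\[
d|T|\le|T|^2/4+|N|(n-|T|)\le n|T|/4.
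\]
This contradicts $d>n/4$ and proves the claim.

The claim rules out $p=2$, so $p=k$. For $v\in E$ define
\[
A_v=\{i:|N^-(v)\cap U_{i-1}|\ge3k\},\qquad B_v=\{i:|N^+(v)\cap U_{i+1}|\ge3k\}.
\]
Then $B_v\ne\emptyset$. An ear from $U_{a-1}$ through $v$ to $U_{b+1}$ of length $2$ has shift $a-b$. By discarding zero-sum subsequences, every element of
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{v\in E}\big((A_v-B_v)\cup\{0\}\big)
\end{equation}
can be written with fewer than $k$ nonzero terms. The corresponding ears can be chosen disjoint, so $\ell\notin\Sigma$.

As $3k|E|<|U_{i-1}|$, some vertex of $U_{i-1}$ sends no edge to any $v\in E$ with $i\notin A_v$. Hence
\begin{equation}\label{eq:class}
d\le|U_i|+|\{v\in E:i\in A_v\}|.
\end{equation}
Summing over $i$ gives $kd-n\le\sum_{v\in E}(|A_v|-1)$. If $\Sigma$ is aperiodic, this is at most $|\Sigma|-1\le k-2$ by Theorem~\ref{thm:kneser}.

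Unless $k=4$ and $\ell$ is odd, the definition of $k$ implies that $\ell$ lies in every nontrivial subgroup of $\ZZ_k$. Since $\Sigma$ contains its stabiliser, the only case left is $k=4$, $\ell$ odd and $\Sigma=\{0,2\}$. Here every $v$ with $|A_v|\ge2$ has $|A_v|=2$ and $2\in A_v-B_v$. By Lemma~\ref{lem:period}(ii), $v$ must be an interior vertex of the ear given by the claim. So there are at most two such vertices, and $kd-n\le2$.
\end{proof}

It remains to find a rich core. We begin with a dual description of $\mu$.

\begin{prop}\label{prop:dual}
Let $H$ be an oriented graph with $\delta^+(H)\ge d'$. There are $\pi,\rho:V(H)\to\ZZ$ such that $\pi(u)+\rho(v)\ge1$ for every edge $uv$, and the \emph{costs} $\pi(v)+\rho(v)$ are nonnegative with sum $\mu(H)$. Adding a constant to $\pi$ and subtracting it from $\rho$, we may take $\min\pi=0$. Then
\[
X_0=\{v:\pi(v)=0,\ \rho(v)\ge1\}\quad\text{and}\quad Y_0=\{v:\pi(v)\ge1,\ \rho(v)\ge1\}
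\]
satisfy $|X_0|+2|Y_0|\ge2d'$.
\end{prop}

\begin{proof}
Between two copies of $V(H)$, give the pair $(u,v)$ weight $1$ for each edge $uv$, and give each pair $(v,v)$ weight $0$. The maximum weight of a perfect matching formed by these pairs is $\mu(H)$. Egerv\'ary's duality theorem (see~\cite{Sch}) gives $\pi$ and $\rho$. Every vertex with $\pi=0$ has all its outneighbours in $X_0\cup Y_0$, and some such vertex has at most $|X_0|/2$ of them in $X_0$.
\end{proof}

The next definition describes the graphs for which this bound is almost tight. A \emph{frame} is a triple of disjoint vertex sets $X,Y,Z$ such that, with $K=X\cup Y$,
\begin{itemize}
\item[(F1)] $|X|\ge\alpha n$ and $\big||X|+2|Y|-2d\big|\le\eps n$;
\item[(F2)] $\delta^0(G[X])\ge|X|/2-\eps n$;
\item[(F3)] each vertex of $Y$ has at least $|X|-\eps n$ inneighbours in $X$ and at least $d-\eps n$ outneighbours in $Y\cup Z$;
\item[(F4)] each vertex of $X\cup Z$ has at least $d-\eps n$ outneighbours in $K$.
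\end{itemize}
It follows that each vertex of $Y$ has at least $|X|/3$ outneighbours in $Z$, and each vertex of $Z$ has at least $|X|/3$ outneighbours in $X$.

Also, any distinct $u,v\in X$ are joined by a path of length at most $3$ in $X$ avoiding any given $\theta n$ other vertices. Indeed, suppose that $uv$ is not an edge and that the available parts of $N^+(u)\cap X$ and $N^-(v)\cap X$ are disjoint. Then both have size $(1/2+o(1))|X|$. A vertex of least outdegree inside the first part must then send an edge to the second.

\begin{lem}\label{lem:frame}
Suppose that $\ell\le2d$ and that no core is rich. Then $\ell\ge2d-\eps n$, and every nonempty set $C$ with $\delta^+(G[C])\ge d-\gamma n$ contains a frame.
\end{lem}

\begin{proof}
Put $d'=d-2\beta n$ and $\sigma=5\beta n$. Lemmas~\ref{lem:core} and~\ref{lem:paths} give $H\subseteq G[C]$ with $\delta^+(H)\ge d'$ and $\mu(H)<\ell+\beta n$. We work in $H$. Apply Proposition~\ref{prop:dual}, and set $x=|X_0|$, $y=|Y_0|$ and $Z=\{v:\pi(v)=0\}\setminus X_0$. Then
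\[
2d'\le x+2y\le\mu(H)<\ell+\beta n\le2d'+\sigma.
\]
With $C=V(G)$ this proves the bound on $\ell$. It also shows that all but at most $\sigma$ vertices are \emph{regular}, meaning that their cost is $1$ in $X_0$, $2$ in $Y_0$ and $0$ elsewhere. A regular vertex of $Y_0$ has $\pi=1$, so its regular outneighbours lie in $X_0\cup Y_0\cup Z$. A vertex of $X_0\cup Z$ has at least $d'$ outneighbours in $X_0\cup Y_0$, and so at most $x+y-d'\le(x+\sigma)/2$ inneighbours there.

If $x\le d/2$, then the number $y_1$ of regular vertices in $Y_0$ is between $(3/4-o(1))d$ and $(1+o(1))d$. They send at least $y_1(d'-\sigma-y_1/2)\ge d^2/3$ edges to $X_0\cup Z$, so $n(x+\sigma)/2\ge d^2/3$. Hence $x\ge2\alpha n$, whether or not $x\le d/2$.

Each vertex of $X_0$ has at least $d'-y\ge(x-\sigma)/2$ outneighbours in $X_0$. At least $x(x/2+y-\sigma/2)$ edges start in $X_0$. A vertex of $X_0$ receives at most $(x+\sigma)/2$ of them, and a vertex of $Y_0$ at most $x$. The total shortfall from these upper bounds is at most $x\sigma$. So at most $5\sqrt\beta n$ vertices fall short by more than $\sqrt\beta n$. Delete these and the irregular vertices from $X_0$ and $Y_0$ to get $X$ and $Y$. A vertex of $Y$ has at most $\sqrt\beta n$ outneighbours in $X_0$. Now (F1)--(F4) follow, since $\sqrt\beta=o(\eps)$.
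\end{proof}

Given a frame, an \emph{entry} is a vertex with at least $\theta n$ inneighbours in $X$. An \emph{exit} is a vertex which lies in $Y$ or has at least $\theta n$ outneighbours in $K$. A union $F$ of disjoint paths is \emph{admissible} if it has at most $\sqrt\eps n$ vertices and each of its paths runs from an entry to an exit. Single vertices count as paths. The \emph{gain} of $F$ is $|V(F)\setminus K|$ minus the number of edges of $F$ which start in $Y$.

We will extend an admissible $F$ to a cycle using robust expansion. In a digraph on $N$ vertices, let $RN(S)$ be the set of vertices with at least $\nu N$ inneighbours in $S$. The digraph is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN(S)|\ge|S|+\nu N$ whenever $\tau N\le|S|\le(1-\tau)N$. The following is proved in~\cite{LP} without the regularity lemma.

\begin{thm}[Lo, Patel]\label{thm:LP}
If $4(\log^2N/N)^{1/13}<\nu\le\tau\le\xi/16<1/16$, then every robust $(\nu,\tau)$-outexpander on $N$ vertices with semidegree at least $\xi N$ has a Hamilton cycle.
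\end{thm}

\begin{lem}\label{lem:gain}
Let $2d-\eps n\le\ell\le2d$. For any frame, every admissible $F$ has gain less than $\ell-|X|-2|Y|$, and hence less than $\eps n$.
\end{lem}

\begin{proof}
Put $x=|X|$. By (F1) and (F3), a nonempty set $S\subseteq Y$ satisfies
\[
e(S,Z)\ge|S|\big((x+|S|)/2-2\eps n\big).
\]
By (F4), a vertex of $Z$ receives at most $\min\{|S|,x/2+2\eps n\}$ of these edges. Considering $|S|\le x/2$ and $|S|>x/2$ separately, we get $|N^+(S)\cap Z|\ge|S|+x/5$. By Hall's theorem, $Y$ can be matched into $Z\setminus V(F)$.

Suppose that the gain $g$ of $F$ is at least $\ell-|X|-2|Y|$. Add the vertices of $K\setminus V(F)$ as trivial paths, and extend every path ending in $Y$ by its matching edge. The paths now cover $|X|+2|Y|+g$ vertices, which is between $\ell$ and $\ell+2\sqrt\eps n$. Discard trivial paths in $X\setminus V(F)$ until exactly $\ell$ vertices are covered.

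Let $D$ be the digraph whose $N$ nodes are these paths, with an edge from $P$ to $P'\ne P$ if $G$ has an edge from the end of $P$ to the start of $P'$. A Hamilton cycle of $D$ would give an $\ell$-cycle in $G$. Call a node \emph{ordinary} if it avoids $F$, and identify it with its first vertex. The ordinary nodes form sets $X'\subseteq X$ and $Y'\subseteq Y$ missing at most $3\sqrt\eps n$ vertices of $K$. There are at most $\sqrt\eps n=o(\nu N)$ other nodes. So $\delta^0(D)\ge\theta N/2$, and ordinary nodes have outdegree at least $d-4\sqrt\eps n$. By Theorem~\ref{thm:LP} it suffices to check expansion. Let $\tau N\le|S|\le(1-\tau)N$.

If $|S\cap X'|\le x/4$, then $|S|\le d-x/5$. At most $\nu N^2$ edges go from $S$ to nodes outside $RN(S)$, so some ordinary node of $S$ sends at most $2\nu N/\tau$ of them. Hence $|RN(S)|\ge d-o(x)\ge|S|+\nu N$.

Now let $|S\cap X'|>x/4$, and suppose that $|RN(S)|<|S|+\nu N$. By (F3) we have $Y'\subseteq RN(S)$. So $T=X'\setminus RN(S)$ has size at least $N-|S|-2\nu N$. In particular $T\ne\emptyset$ and $|T|\ge|X'\setminus S|-2\nu N$. By (F2), each vertex of $T\cap S$ is adjacent to all but $2\eps n$ vertices of this set, yet it has fewer than $\nu N$ inneighbours there. Thus $|T\cap S|\le3\nu N$. It follows that
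\[
|X'\setminus(S\cup T)|\le5\nu N\qquad\text{and}\qquad|T|\le3x/4+3\nu N.
\]
A vertex of least indegree in $G[T]$ now has at most $|T|/2+7\nu N\le(3/8+o(1))x$ inneighbours in $X$, contrary to (F2).
\end{proof}

A degree count will show that enough edges leave a frame to contradict Lemma~\ref{lem:gain}, provided that they can be led back to it. The difficulty is to choose a frame for which this is possible. We use the following observation.
\begin{equation}\label{eq:layer}
\parbox{0.85\textwidth}{\sl If a subgraph of $G$ has no path of length at most $L$ from a vertex $v$ to a set $T$, then at most $\gamma^2n$ vertices other than $v$ meet all its paths from $v$ to $T$.}
\end{equation}
To see this, take the smallest of the first $L$ distance layers from $v$.

\begin{lem}\label{lem:rich}
If $\ell\le2d$, then $G$ has a rich core.
\end{lem}

\begin{proof}
A rich core of a spanning subgraph is a rich core of $G$. So we may assume that all outdegrees equal $d$. Suppose that no core is rich, so that Lemmas~\ref{lem:frame} and~\ref{lem:gain} apply. Take a maximal family of frames $(X_i,Y_i,Z_i)$, $1\le i\le m$, whose sets $K_i$ are disjoint. By (F4), $m\le2k$. We first note that
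\begin{equation}\label{eq:reach}
\parbox{0.85\textwidth}{\sl if $v\notin S$ and $|S|\le\gamma n/2$, then $G-S$ has a path of length at most $L$ from $v$ to $\bigcup_iX_i$.}
\end{equation}
Otherwise, by~\eqref{eq:layer}, we can delete at most $\gamma n$ vertices so that the set $C$ reachable from $v$ misses every $X_i$. Then $C$ also misses every $Z_i$, and hence every $Y_i$. But $C$ contains a frame by Lemma~\ref{lem:frame}, contrary to maximality.

Say that $v$ \emph{leads to} $j$ if there is a path of length at most $L$ from $v$ to $X_j$ after the deletion of any $\gamma^2n$ or fewer other vertices. Call $v$ \emph{private for} $i$ if it leads to no $j\ne i$. In that case~\eqref{eq:layer} gives a set $S(v)\not\ni v$ of size at most $2m\gamma^2n\le\gamma n/4$ which meets all paths from $v$ to $\bigcup_{j\ne i}X_j$.

For each frame, omitting its index, let $A$ be the set of entries outside $K$. By (F4) and outregularity, $|A|\le\eps n/\theta$. Let $A^1$ consist of the vertices of $A$ with at least $\theta n$ outneighbours outside $K\cup A$. Put $A^0=A\setminus A^1$ and $B=X\cup A^0$. Every vertex of $B$ is both an entry and an exit. The edges from $B$ to $V(G)\setminus(K\cup A)$ are called \emph{light}. They form a bipartite graph of maximum degree at most $2\theta n$. A \emph{gate} of the frame is a vertex of $A^1$ which is not private for it.

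Define a digraph $\Gamma$ whose nodes are the indices $1,\dots,m$ and the gates. It has an edge $iw$ if $w$ is a gate of frame $i$, and an edge $wj$ if the gate $w$ leads to $j$. For $i\ne j$ it has an edge $ij$ if frame $i$ has $10m$ disjoint light edges whose heads lead to $j$.

\begin{cl}
No cycle of $\Gamma$ contains two indices.
\end{cl}

Suppose that the indices on a cycle are $1,\dots,r$ in this order, where $r\ge2$, and read them modulo $r$. For each step from $i$ to $i+1$ take the gate on the cycle or a corresponding light edge, all these being disjoint. Precede each by an unused inneighbour in $X_i$. Then continue each in turn to $X_{i+1}$, using the definition of `leads to'. This gives disjoint paths $P_i$ from $X_i$ to $X_{i+1}$ of length at most $L+2$. For $2\le i\le r$ join $P_{i-1}$ to $P_i$ inside $X_i$ by a path of length at most $3$, except that in $X_2$ we first take $\lceil2\eps n\rceil$ greedy steps. The resulting path is admissible for frame $1$ and has gain at least $2\eps n-m(L+3)\ge\eps n$. This contradicts Lemma~\ref{lem:gain} and proves the claim.

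Consider a strong component of $\Gamma$ with no edge leaving it. It contains an index. By the claim, it is a tree whose edges join indices to gates and are present in both directions. No gate is a leaf, since a gate of $i$ leads to some $j\ne i$. So some index is a leaf or the only node. Fix this frame from now on. It has at most one gate $w$, and if $w$ exists then it leads to this frame. Its index sends no edge to another index. So, by K\H onig's theorem, at most $10m^2$ vertices cover the light edges whose heads are not private. There are therefore at most $20m^2\theta n\le|B|/4$ such edges.

Let $e'$ be the number of light edges with private heads. They contain a matching $M$ of size at least $e'/(2\theta n)\ge2e'/|B|$. Counting the edges which start in $B$ gives
\[
d|B|\le\binom{|B|}2+|B|(|Y|+|A^1|)+e'+\frac{|B|}4.
\]
So $2d+1/2\le|B|+2|Y|+2|A^1|+|M|$. With $t=\ell-|X|-2|Y|\le\eps n$, integrality yields
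\begin{equation}\label{eq:count}
|A^0|+2|A^1|+|M|\ge t+1.
\end{equation}
We may shrink $M$ so that $|M|\le2\eps n$ and~\eqref{eq:count} still holds.

If $w$ exists, take a path of length at most $L$ from $w$ to $X$, and let $Q$ be its segment up to the next vertex in $K\cup A$. Otherwise let $Q$ be empty. Let $F$ consist of the vertices of $A$, the path $Q$, the edges of $M$ whose heads are not on $Q$, and an edge from each $a\in A^1\setminus\{w\}$ to a new vertex outside $K\cup A\cup S(a)$. Then $F$ is a union of disjoint paths on at most $3\eps n/\theta$ vertices. All its paths start at entries, and no edge of $F$ starts in $Y$. It contains all heads of $M$, so by~\eqref{eq:count} it has at least $t$ vertices outside $K$.

We now extend the paths of $F$ one at a time, outside $K$, until they end at exits. Let $P$ be a path which does not yet end at an exit, and let $P'$ be its last edge. Then $P'$ starts at an entry. Let $z$ be the head of $P'$ if $P'\in M$, and its tail otherwise, so that $z$ is private. Let $C$ be the set reachable from $z$ in $G-S(z)$. It contains the end of $P$ and misses the sets $X_j$ of the other frames.

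Each vertex of $C$ has at least $n/2k$ outneighbours in $C\setminus V(P')$. So we can greedily choose $T\subseteq C\setminus V(P')$ of size $O(k\log n)$ containing an outneighbour of every vertex of $C$. By~\eqref{eq:reach}, each vertex of $T$ starts a path of length at most $L$ which avoids $S(z)\cup V(P')$ and ends in $X$. Let $W$ be the vertex set of all these return paths, so $|W|=n^{o(1)}$.

As long as the end of $P$ is not an exit, append to $P$ an outneighbour lying outside $K\cup S(z)\cup W$ and outside the current $F$. This is possible while $F$ has at most $\sqrt\eps n$ vertices, since the end has at least $d-\theta n$ outneighbours outside $K$. Suppose that we make $\lceil2\eps n\rceil$ steps. Then $P'$, these steps, an edge into $T$ and a return path form an admissible path of gain at least $2\eps n-L\ge\eps n$. This is impossible, so $P$ reaches an exit sooner.

At each stage the completed paths are admissible, so by Lemma~\ref{lem:gain} they have fewer than $\eps n$ vertices outside $K$. Hence $F$ never has more than $3\eps n/\theta+4\eps n\le\sqrt\eps n$ vertices, and all its paths can be completed. The final $F$ is admissible and has gain at least $t$, contradicting Lemma~\ref{lem:gain}.
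\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
A counterexample satisfies $(*)$ with $d=\delta^+(G)\ge\ell/2$. Lemmas~\ref{lem:rich} and~\ref{lem:residue} give $kd\le n+k-2$, a contradiction. Sharpness follows from Propositions~\ref{prop:short} and~\ref{prop:lower} and the blow-up of a $k$-cycle.
\end{proof}

\section{Proofs of Theorems~\ref{thm:semi} and~\ref{thm:long}}

Under a semidegree condition the sets $B_v$ contribute as well as the sets $A_v$. This leads to the following additive problem.

\begin{lem}\label{lem:add}
Let $k$ be a prime power and let $r$ lie in every nontrivial subgroup of $\ZZ_k$. Let $(A_v,B_v)_{v\in E}$ be finitely many pairs of nonempty subsets of $\ZZ_k$ such that the set $\Sigma$ in~\eqref{eq:Sigma} misses $r$. Let $a_i$ and $b_i$ count the sets $A_v$ and $B_v$, respectively, which contain $i$. Then
\[
e:=\sum_{i\in\ZZ_k}\min\{a_i,b_i\}-|E|\le s(k).
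\]
\end{lem}

\begin{proof}
We may assume that the sets are maximal subject to $r\notin\Sigma$. Put $D_v=A_v-B_v$ and $D_v^*=D_v\cup\{0\}$. Let $H_v$ be the stabiliser of $T_v=D_v+\sum_{w\ne v}D_w^*$, and let $h_v=|H_v|$. Adding $H_v$ to $A_v$ and $B_v$ does not change $\Sigma$. So both sets are unions of $H_v$-cosets, and $H_v$ is also the stabiliser of $D_v$. By Kneser's theorem,
\begin{equation}\label{eq:AB}
|A_v|+|B_v|\le|D_v|+h_v.
\end{equation}
If $h_v>1$ then $0\notin D_v$, since $r\notin D_v$. Similarly $\Sigma$ is aperiodic. So if all $h_v\le2$, then
\[
2e\le\sum_v(|A_v|+|B_v|-2)\le\sum_v(|D_v^*|-1)\le k-2,
\]
as required.

Otherwise let $H=H_{v_0}$ be the largest of the $H_v$. It contains all the others. Put $h=|H|\ge3$ and $q=k/h$. We show that $e\le k-h-q=(h-1)(q-1)-1$. Denote images in $\ZZ_k/H$ by bars, and put
\[
m_v=|\overline{D_v^*}|-1,\qquad t_v=|D_v^*\cap H|-1.
\]
The set $\overline{T_{v_0}}$ is aperiodic and misses $0$. The set $\sum_v(D_v^*\cap H)$ is an aperiodic proper subset of $H$. Hence Theorem~\ref{thm:kneser} gives
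\[
\sum_vm_v\le q-1\qquad\text{and}\qquad\sum_vt_v\le h-2,
\]
and $\overline{D_v^*}$ is aperiodic for $v\ne v_0$. Call $v$ \emph{full} if $H_v=H$, and set $u=q-1-\sum_{v\text{ full}}m_v$. If $v$ is not full and $D_v$ misses $H$, then $D_v$ omits an $H_v$-coset of $D_v+H$. So in this case~\eqref{eq:AB} gives
\begin{equation}\label{eq:nonfull}
|A_v|+|B_v|\le hm_v.
\end{equation}
For every function $\phi:\ZZ_k\to[0,1]$ we have $e\le\sum_vc_v$, where
\[
c_v=\sum_{i\in A_v}\phi(i)+\sum_{i\in B_v}(1-\phi(i))-1.
\]

First take $\phi\equiv1/2$. If $v$ is full, then $m_v\ge1$ and $c_v\le h(m_v+1)/2-1\le(h-1)m_v$. If $v$ is not full, then
\[
c_v\le hm_v/2+\max\{t_v-1/2,0\}.
\]
For $h_v=1$ this follows from~\eqref{eq:AB}. For $h_v>1$ it follows from~\eqref{eq:nonfull} if $t_v=0$, and from~\eqref{eq:AB} and $h_v\le t_v$ otherwise. Altogether
\[
e\le(h-1)(q-1-u)+hu/2+h-5/2.
\]
If $u\ge2$, this is at most $(h-1)(q-1)-1/2$, and we are done since $e$ is an integer.

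So let $u\le1$. Form a digraph on $\ZZ_k/H$ with all edges from $\overline{B_v}$ to $\overline{A_v}$, for each full $v$. A shortest cycle in it would use each $v$ at most once. The sum of the corresponding sets $D_v$ would then contain $H$, and hence $r$. So the digraph is acyclic, and it has a nonisolated source and a nonisolated sink. Change $\phi$ to $1$ on the source coset and to $0$ on the sink coset. This lowers $\sum_{v\text{ full}}c_v$ by at least $h$.

For all other $v$ we now have $c_v\le hm_v+t_v$. If $D_v$ misses $H$, this follows from~\eqref{eq:nonfull}. Otherwise $A_v$ and $B_v$ meet a common $H$-coset. Each has at most $t_v+1$ elements there, so this coset contributes at most $t_v+1$ to the two sums in $c_v$. As $\overline{D_v}=\overline{D_v^*}$ is aperiodic, $|\overline{A_v}|+|\overline{B_v}|-2\le m_v$, so the other cosets contribute at most $hm_v$. Therefore
\[
e\le(h-1)(q-1-u)-h+hu+h-2=(h-1)(q-1)+u-2\le k-h-q.\qedhere
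\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Suppose that $G$ has no $\ell$-cycle, and that $d=\delta^0(G)$ satisfies $d\ge\ell/2$ and $kd>n+s(k)$. By Lemma~\ref{lem:rich} there is a rich core. Define $E$, $A_v$ and $B_v$ as in the proof of Lemma~\ref{lem:residue}. The indegree condition shows that $A_v\ne\emptyset$ and that~\eqref{eq:class} also holds with $B_v$ in place of $A_v$. So $d\le|U_i|+\min\{a_i,b_i\}$ for all $i$. Summing and applying Lemma~\ref{lem:add} with $r=\ell$ gives $kd-n\le s(k)$, a contradiction. The lower bound is given by Propositions~\ref{prop:short} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The lower bound comes from the blow-up of a $k$-cycle and Proposition~\ref{prop:short}. For the upper bound fix $\eta>0$, let $\ell$ be large, and suppose that $G$ has no $\ell$-cycle although
\[
d=\delta^0(G)\ge\max\{n/k,n/4,3\ell/8\}+\eta n.
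\]
Large oriented graphs of semidegree at least $(3n-4)/8$ have cycles of all lengths from $3$ to $n$~\cite{KKO}. So $\ell\le(1-\eta)n$.

The pair $(V(G),V(G))$ is a core. Indeed, if (C3) fails, then by~\eqref{eq:layer} we can delete at most $\gamma n$ vertices so that $u$ cannot reach $v$. The set reachable from $u$ and the set which reaches $v$ are then disjoint, and both have size at least $2(d-\gamma n)>n/2$. This is impossible.

By Lemma~\ref{lem:residue} this core is not rich. So Lemma~\ref{lem:paths} gives a graph $H$ with $\delta^0(H)\ge d':=d-2\beta n$ and
\[
\mu(H)<\ell+\beta n<\min\{|V(H)|,8d'/3\}.
\]
Take $\pi,\rho$ from Proposition~\ref{prop:dual}. Some vertex $z$ has cost $0$, and we renormalise so that $\pi(z)=\rho(z)=0$. Put $a=-\min\pi\ge0$ and $b=-\min\rho\ge0$. If $\rho(v)\le a$, let $w^+(v)=0$. Otherwise let $w^+(v)$ be $1$ if $\pi(v)=-a$, and $2$ if not. Define $w^-$ by interchanging $(\pi,a)$ and $(\rho,b)$. Proposition~\ref{prop:dual}, applied to $H$ and to its reverse, shows that $w^+$ and $w^-$ both have sum at least $2d'$.

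The cost of $v$ is at least $\max\{w^+(v),w^-(v)\}$, and at least $a+b+2$ if both weights are positive. If $a+b\ge1$, every cost is therefore at least $\frac23(w^++w^-)$. If $a=b=0$, every vertex with $w^++w^->0$ has cost at least $\frac13(w^++w^-+2)$, and the $2d'$ or more neighbours of $z$ are such vertices. In both cases $\mu(H)\ge8d'/3$, a contradiction.
\end{proof}

We finish with the constructions. The last one in the next proposition is a version of H\"aggkvist's example~\cite{Hag}.

\begin{prop}\label{prop:short}
We have $f^+(n,\ell)\ge\lfloor\ell/2\rfloor$ for $n\ge\ell$, and $f^0(n,\ell)\ge\lfloor\ell/2\rfloor$ for $n\ge2\ell-2$. If $\ell\le n\le2\ell$, then $f^0(n,\ell)\ge\max\{n/4,3\ell/8\}-O(1)$.
\end{prop}

\begin{proof}
Take a tournament $T$ on $\ell-1$ vertices with semidegree $\lfloor\ell/2\rfloor-1$, and let all other vertices dominate $T$. This proves the first bound. For the second, use two copies of $T$, and let every other vertex be dominated by the first copy and dominate the second. The same construction with tournaments of order $\lfloor n/2\rfloor-1$ gives the bound $n/4-O(1)$.

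Finally, take sets $X_1,Y,X_2$ of size $\lceil\ell/4\rceil-1$ and let $Z$ contain the other vertices. Include all edges along $X_1\to Y\to X_2\to Z\to X_1$. Add tournaments on $X_1$ and $X_2$ and a bipartite tournament between $Y$ and $Z$, in each of which the in- and outdegree of every vertex differ by at most one. The semidegree is $3\ell/8-O(1)$. A cycle meets $Y$ between consecutive visits to $Z$, so its length is at most $|X_1|+|X_2|+2|Y|<\ell$.
\end{proof}

In the last proposition, the graphs on $kd-k+2$ and $kd-\lfloor k/2\rfloor+1$ vertices follow~\cite{GJK} and~\cite{GV}. The construction using a factorisation of $k$ is the new one.

\begin{prop}\label{prop:lower}
Let $\ell$ be any length with $k\ge7$, and let $d\ge2k$. There are oriented graphs on $n$ vertices with no $\ell$-cycle which have $\delta^+\ge d$ if $n\ge kd-(k-2)$, and $\delta^0\ge d$ if $n\ge kd-s(k)$.
\end{prop}

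\begin{proof}
Start with classes $V_i$ ($i\in\ZZ_k$) of size $d$ and all edges from $V_i$ to $V_{i+1}$. We shrink some classes and restore the degrees. Larger $n$ are obtained by enlarging the classes. Give an edge from $V_i$ to $V_j$ the shift $i+1-j$, so that the length of a cycle is its total shift modulo $k$. An \emph{in-helper} for $V_i$ with shift $r$ is a vertex of $V_{i-r}$ which receives extra edges from all of $V_{i-1}$. An \emph{out-helper} is a vertex of $V_{i+r}$ which sends extra edges to all of $V_{i+1}$. These edges have shift $r$, and a cycle uses at most one of them for each helper. All helpers will be distinct.

As $k\ge7$ is a prime power, $\ZZ_k$ has a unit $r\notin\{\pm1,\pm2\}$. Write $\ell\equiv jr$ with $1\le j<k$. Use at most $j-1$ helpers for $V_0$ with shift $r$ and at most $k-1-j$ with shift $-r$. The graph is oriented, and no cycle has total shift $jr$. With $k-2$ in-helpers we can shrink $V_0$ by $k-2$ and keep $\delta^+\ge d$. With $\lfloor k/2\rfloor-1$ helpers of each kind we can shrink $V_0$ by $\lfloor k/2\rfloor-1$ and keep $\delta^0\ge d$.

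It remains to treat $k=hq$ with $k-h-q>\lfloor k/2\rfloor-1$. We may assume that $q\ge h$, and then $h\ge2$ and $q\ge4$. Since $q$ divides $\ell$, we have $\ell\equiv jq\pmod k$ with $1\le j<h$. For $a\in\ZZ_q$ let $W_a$ be the union of the classes $V_i$ with $i\equiv a\pmod q$. Make the following changes.
\begin{itemize}
\item Remove one vertex from every class in $W_2,\dots,W_{q-1}$, and from $h-2$ of the classes in $W_1$.
\item For $1\le a\le q-2$ add a vertex $v_a$ which is dominated by $W_{a-1}$ and dominates $W_{a+2}$.
\item Add all edges from $W_{q-2}$ to one vertex $w\in V_0$.
\item Give each shrunken class in $W_1$ an out-helper, using shift $q$ for $j-1$ of them and shift $-q$ for the other $h-1-j$.
\end{itemize}
The graph is oriented since $q\ge4$. Its order is
\[
kd-(q-2)h-(h-2)+(q-2)=kd-(k-h-q).
\]
Consider a shrunken class $V_i\subseteq W_a$. The outdegrees in $V_{i-1}$ are restored by $v_a$, or by $w$ if $a=q-1$. The indegrees in $V_{i+1}$ are restored by $v_{a-1}$, or by an out-helper if $a=1$. Each $v_a$ has in- and outdegree at least $h(d-1)$. So $\delta^0\ge d$.

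Each passage through some $v_a$, and each extra edge into $w$, contributes $-1$ to the length of a cycle modulo $q$. A cycle has at most $q-1$ such contributions, so if it has any then its length is not divisible by $q$. Every other cycle has length $tq$ modulo $k$ for some $j-h<t<j$. In neither case is the length $\ell$.
\end{proof}

\end{document}
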